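\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\HH{{\mathcal H}}
\def\Cent{{\mathbf C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Endomorphism algebras of Hecke type]
{Finiteness of endomorphism algebras of Hecke type}
\author{Claude}
\date{Autonomous unpublished manuscript}

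\begin{document}

\begin{abstract}
Let $X$ be a complex curve of genus $g\ge 1$ and $\pi:X\to B$ a branched covering with monodromy group $G$ and point stabilizer $H$. The double coset algebra $\Q[H\backslash G/H]$ acts on the Jacobian of $X$, and its image is called, after Ellenberg, an endomorphism algebra of Hecke type. The simple factors of such an algebra have abelian centers, and it has been an open question whether there is any other obstruction.

We prove that in each genus only finitely many algebras are of Hecke type, and that their ramified primes are bounded linearly in $g$. A linear bound is the best possible. In particular, only finitely many real quadratic fields are of Hecke type in genus $2$.

We also prove the corresponding assertion for generalized Prym varieties of given dimension, with no restriction on the curve or on the finite group.
\end{abstract}

\maketitle

\section{Definitions, notation and statements}

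By a curve we mean a smooth connected projective curve over $\C$. The Jacobian of a curve $X$ is denoted by $J(X)$, and $\End^0(J(X))$ stands for the algebra $\End(J(X))\otimes\Q$. We write $\varphi$ for Euler's function and $\zeta_N$ for a primitive $N$th root of unity.

Let $G$ be a finite group. A {\sl $G$-module} is a finite-dimensional representation of $G$ over $\Q$. If $W$ is a simple $G$-module then
$$D_W:=\End_G(W)$$
is a division algebra. It is isomorphic to its opposite, because $W$ is self-dual. For a division algebra $D$ that arises in this way, we denote by $n(D)$ the smallest dimension of a simple module $V$, over any finite group, such that $D_V\cong D$. By Minkowski's theorem, the finite subgroups of $\GL_n(\Q)$ have bounded order. So for each $n$ there are, up to isomorphism, only finitely many $D$ with $n(D)\le n$.

\subsection{Jacobians}
Let $\pi:X\to B$ be a nonconstant morphism of curves. Let $Y\to B$ be its Galois closure, $G$ the Galois group, and $H\subset G$ the subgroup with $X=Y/H$. Put $e_H=|H|^{-1}\sum_{h\in H}h$. The double coset algebra
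$$\Q[H\backslash G/H]=e_H\,\Q[G]\,e_H$$
acts on $H_1(X,\Q)\cong H_1(Y,\Q)^H$ by correspondences. We denote its image by
$$\HH(\pi)\subset \End^0(J(X))$$
and call it an {\sl endomorphism algebra of Hecke type}. Equivalently, $\HH(\pi)$ is spanned by the endomorphisms attached to the irreducible components of $X\times_BX$.

These algebras were introduced by Ellenberg \cite{Ellenberg}, who used them to construct Jacobians with real multiplication by subfields of even index at most $10$ in $\Q(\zeta_p)$. His construction includes the families of Mestre \cite{Mestre} and of Tautz, Top and Verberkmoes \cite{TTV}; explicit equations are given in \cite{Boyer}. Ellenberg observed that the simple factors of $\HH(\pi)$ are central simple algebras over {\sl abelian} number fields, and he raised questions about upper bounds for algebras of this type. Spencer \cite[Remark 4.3]{Spencer} records as an open question whether there are other obstructions to being of Hecke type.

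We show that there are: the genus alone confines $\HH(\pi)$ to a finite list, although it bounds neither the degree of $\pi$ nor the primes dividing $|G|$.

\begin{thm}\label{finite}
There is an absolute constant $C$ with the following property. Let $X$ be a curve of genus $g\ge1$ and $\pi:X\to B$ a nonconstant morphism of curves. Then
$$\HH(\pi)\cong\prod_{i}\Mat_{m_i}(D_i),\qquad \sum_i m_i\, n(D_i)\le Cg,$$
for suitable division algebras $D_i$ and positive integers $m_i$. In particular, for each $g$ the algebras $\HH(\pi)$ fall into finitely many isomorphism classes.
\end{thm}

\begin{thm}\label{arith}
In the notation of Theorem \ref{finite}, let $\mathcal A$ be a simple factor of $\HH(\pi)$ and $K$ its center.
\begin{itemize}
\item[(i)] If $\mathfrak f$ is the conductor of a character of $\Gal(K/\Q)$ then $\varphi(\mathfrak f)\le Cg$.
\item[(ii)] Every prime $p>Cg+1$ is unramified in $K$, and $\mathcal A$ splits at all places of $K$ above $p$.
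\end{itemize}
\end{thm}

\begin{cor}\label{field}
Let $X$ be a curve of genus $g\ge 1$ such that $\End^0(J(X))$ is a field. Let $N$ be the least common multiple of all positive integers $\mathfrak f$ with $\varphi(\mathfrak f)\le Cg$.
\begin{itemize}
\item[(i)] The subfield generated by the algebras $\HH(\pi)$, for all $\pi$ together, embeds in $\Q(\zeta_N)$.
\item[(ii)] If $\End^0(J(X))$ is a quadratic field whose discriminant $\Delta$ satisfies $\varphi(|\Delta|)>Cg$, then $\HH(\pi)=\Q$ for every $\pi$.
\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollary \ref{field} (modulo Theorem \ref{arith})]
Each $\HH(\pi)$ is a subfield of $\End^0(J(X))$. It is abelian, and its conductor divides $N$ by Theorem \ref{arith}(i). This gives (i). Since the nontrivial character of a quadratic field has conductor $|\Delta|$, we also get (ii).
\end{proof}

\begin{ex}
Let $K$ be a real quadratic field. A very general principally polarized abelian surface with multiplication by the ring of integers of $K$ has endomorphism algebra $K$. It is simple, hence the Jacobian of a curve $X$ of genus $2$ \cite[Ch. 9 and Sect. 11.8]{BL}. As $K$ is abelian, Ellenberg's obstruction does not apply, and $K=\Q(\sqrt5)$ is indeed of Hecke type for suitable $X$ \cite[Sect. 4.3]{Spencer}. However, Corollary \ref{field} shows that for all but finitely many $K$ no covering $X\to B$, of any degree, produces a nonscalar endomorphism of $J(X)$.
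\end{ex}

\begin{ex}\label{sharp}
The linear dependence on $g$ cannot be improved. This is shown by a metacyclic covering of the kind used in \cite{Ellenberg}. Let $p\ge7$ be a prime, $G$ the group of maps $z\mapsto az+b$ of $\F_p$ with $a$ a nonzero square, and $H$ the stabilizer of $0$. Then $\Q[G/H]=\Q\oplus W$, where $W=\Q(\zeta_p)$ and $D_W$ is the quadratic subfield $K_p$ of $\Q(\zeta_p)$.

Let $x_1$ be a nontrivial translation, $x_2$ a generator of $H$, and $x_3=(x_1x_2)^{-1}$. Let $\pi:X\to\mathbb P^1$ be a covering of degree $p$ with these branch cycles. The permutation $x_1$ has one cycle, while $x_2$ and $x_3$ have three each. Hence
$$2g-2=-2p+(p-1)+2(p-3),\qquad\text{i.e.,}\qquad p=2g+5.$$
By \eqref{hecke} below, $\HH(\pi)\cong K_p$, and this field has conductor $p$.
\end{ex}

\begin{rem}
A further restriction on the simple factors of $\HH(\pi)$ has to involve the genus. Indeed, every finite group $G$ is the Galois group of an unramified covering $\pi$ of some curve of genus at least $2$, and then $\HH(\pi)\cong\Q[G]$.
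\end{rem}

Theorems \ref{finite} and \ref{arith} are consequences of a result about a single factor of $J(Y)$, to which we now turn.

\subsection{Generalized Prym varieties}
Let $G$ be a finite group of automorphisms of a curve $Y$, and $W$ a simple $G$-module. The Hodge structure
$$M(Y,W):=\Hom_G(W,H_1(Y,\Q))$$
is the first homology of an abelian variety $P(Y,W)$, well defined up to isogeny, called a {\sl generalized Prym variety}. The algebra $D_W$ acts on $P(Y,W)$ up to isogeny, and $J(Y)$ is isogenous to a product of powers of the $P(Y,W)$; see \cite{LR} and \cite[Sect. 13.6]{BL}.

\begin{thm}\label{prym}
There is an absolute constant $C$ with the following property. Let $Y,G,W$ be as above and suppose that $g:=\dim P(Y,W)\ge1$. Then there are a subgroup $T\subset G$ and $T$-modules $U,V$ such that:
\begin{itemize}
\item[(i)] $W\cong\Ind_T^G(U\otimes V)$;
\item[(ii)] the natural map $\End_T(V)\to D_W$ is an isomorphism;
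\item[(iii)] $\dim V\le Cg$.
\end{itemize}
In particular, $n(D_W)\le Cg$.
\end{thm}

\begin{ex}
One cannot bound $\dim W$ itself. If $X\to\mathbb P^1$ is a simply branched covering of degree $n$, then $G=\Sn$, and for the standard module $W$ of dimension $n-1$ the variety $P(Y,W)$ is isogenous to $J(X)$. Here one takes $U=W$ and $V=\Q$.
\end{ex}

\begin{ex}
Theorem \ref{prym} is special to Jacobians. Let $p\equiv 3\bmod 4$, and let $G,W,K_p$ be as in Example \ref{sharp}. The imaginary quadratic field $K_p$ gives $W\otimes\mathbb R$ a $G$-invariant complex structure, and $(W\otimes\mathbb R)/\Z[\zeta_p]$ is an abelian variety with an action of $G$. Its factor attached to $W$ is an elliptic curve, while $D_W=K_p$ has arbitrarily large conductor.
\end{ex}

\begin{rem}
The closest earlier finiteness result is the Guralnick--Thompson conjecture \cite{GT}, whose proof was completed by Frohardt and Magaard \cite{FM} after work of Liebeck and Shalev \cite{LiSh} and others. It says that only finitely many simple groups, apart from cyclic and alternating ones, are composition factors of monodromy groups of coverings $X\to\mathbb P^1$ of given genus. It puts no restriction on cyclic and alternating factors, both of which have characters of arbitrarily large conductor, and it concerns whole permutation modules rather than a single $W$. From that circle of ideas we borrow the comparison of a generating tuple with the spherical and Euclidean signatures, and the principle that a few elements of small support cannot generate a large group. For the exceptional role of symmetric groups among linear groups with nearly scalar elements, compare \cite{GTiep}.

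Our proof uses the classification of finite simple groups and the character bounds of Larsen and Tiep \cite{LT} and of Roichman \cite{Roichman}. It involves a compactness argument, and we obtain neither a numerical value of $C$ nor the actual list of algebras in genus $2$.
\end{rem}

Here is the plan of the paper. Section \ref{prelim} describes the homology of Galois coverings and states the group-theoretic results that we need, the main one being Proposition \ref{crucial}. The theorems are derived from them in Section \ref{mainproof}. The results of Section \ref{prelim} are proven in Section \ref{aux}, except for a bound on character ratios, which occupies Section \ref{ratios}.

\section{Galois coverings and rational representations}\label{prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y=(y^{-1})^xy$. Centralizers are denoted by $\Cent$, and $V_\C$ means $V\otimes\C$.

\subsection{Homology of a Galois covering}
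Let $T$ be a finite group of automorphisms of a curve $Y$, and let $\gamma$ be the genus of $Y/T$. Then $T$ has generators
\begin{equation}\label{gens}
a_1,b_1,\dots,a_\gamma,b_\gamma,x_1,\dots,x_r\quad\text{with}\quad \prod_{j=1}^{\gamma}[a_j,b_j]\prod_{i=1}^r x_i=1,
\end{equation}
where the $x_i$ generate inertia groups above the $r$ branch points. Lift to $Y$ a triangulation of $Y/T$ that has the branch points among its vertices. The equivariant Euler characteristic gives the equality of virtual $T$-modules
$$[H_1(Y,\Q)]=2[\Q]+(2\gamma-2)[\Q[T]]+\sum_{i=1}^r\bigl([\Q[T]]-[\Q[T/\langle x_i\rangle]]\bigr).$$
Hence every nontrivial simple $T$-module $W_1$ satisfies the classical formula
\begin{equation}\label{CW}
\dim\Hom_T(W_1,H_1(Y,\Q))=(2\gamma-2)\dim W_1+\sum_{i=1}^r\dim (W_1/W_1^{x_i}).
\end{equation}

Now let $\pi:X\to B$ and $Y,G,H$ be as in Section 1, and let $g$ be the genus of $X$. For a simple $G$-module $W$ put $m_W=\dim_{D_W}W^H$. We have $\Q[G]=\prod_W\End_{D_W}(W)$, and therefore
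$$\Q[H\backslash G/H]=\prod_W\End_{D_W}(W^H),$$
$$H_1(X,\Q)\cong\bigoplus_W M(Y,W)\otimes_{D_W}W^H.$$
It follows that
\begin{equation}\label{hecke}
\HH(\pi)\cong\prod_{W}\Mat_{m_W}(D_W),\qquad g=\sum_W m_W\dim P(Y,W),
\end{equation}
where $W$ runs through the simple $G$-modules with $m_W>0$ and $P(Y,W)\ne0$.

\subsection{Reduced linear groups}
A finite group $L$ is {\sl quasisimple} if it is perfect and $L/Z(L)$ is simple. The {\sl components} of a finite group are its subnormal quasisimple subgroups; distinct components commute. See \cite[Sect. 31]{Asch}. Let us call an irreducible complex character $\theta$ of $L$ {\sl symmetric} if $L\cong\An$ with $n\ge7$ and $\theta$ extends to $\Aut(L)=\Sn$.

\begin{defn}\label{reduced}
Let $V$ be a finite-dimensional $\Q$-vector space. A finite subgroup $R\subset\GL(V)$ is {\sl reduced} if the following conditions hold.
\begin{itemize}
\item[(a)] The $R$-module $V$ is simple, and its restriction to each normal subgroup of $R$ is isotypic (over $\Q$).
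\item[(b)] No symmetric character of a component of $R$ occurs in $V_\C$.
\end{itemize}
The irreducible constituents of the $R$-module $V_\C$ are Galois conjugate, and we write $d(R)$ for their common degree. For $x\in R$ we write $\mu(x)$ for the largest dimension of an eigenspace of $x$ in $V_\C$, divided by $\dim V$.
\end{defn}

Theorem \ref{prym} rests on the next two assertions.

\begin{lem}\label{reduction}
Let $G$ be a finite group and $W$ a simple $G$-module. Then there are a subgroup $T\subset G$ and $T$-modules $U,V$ that satisfy conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{prym} and such that the image of $T$ in $\GL(V)$ is reduced.
\end{lem}

\begin{prop}\label{crucial}
There are absolute constants $\varepsilon>0$ and $d_0\ge1$ with the following property. If $R$ is a reduced group with $d(R)>d_0$, then every system of generators of $R$ of the form \eqref{gens} satisfies
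$$2\gamma-2+\sum_{i=1}^r\bigl(1-\mu(x_i)\bigr)\ge\varepsilon.$$
\end{prop}

\subsection{Two algebraic facts}
The first fact converts a bound for $n(D)$ into arithmetic information.

\begin{lem}\label{commutant}
Let $V$ be a simple module of dimension $n$ over a finite group, and $K$ the center of $D_V$. Then $K/\Q$ is abelian, and the conductor $\mathfrak f$ of each character of $\Gal(K/\Q)$ satisfies $\varphi(\mathfrak f)\le n$. Every prime $p>n+1$ is unramified in $K$, and $D_V$ splits at all places above $p$.
\end{lem}

The second one enters the proof of Proposition \ref{crucial}. Let $L$ be quasisimple and $S=L/Z(L)$. For $s\in S$ with a preimage $y\in L$ put
$$\omega_L(s)=\max_\theta\frac{|\theta(y)|}{\theta(1)},$$
where $\theta$ runs through the faithful irreducible characters of $L$ that are not symmetric. (If there are none, put $\omega_L=0$.) This does not depend on the choice of $y$.

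\begin{prop}\label{ratio}
\begin{itemize}
\item[(i)] There is an absolute constant $\kappa<1$ such that $\omega_L(s)\le\kappa$ for all $L$ and all $s\ne1$.
\item[(ii)] Let $\alpha>0$. If $|S|$ is sufficiently large in terms of $\alpha$, then at most $|S|^\alpha$ elements $s\in S$ satisfy $\omega_L(s)>\alpha$.
\end{itemize}
\end{prop}

\section{Endomorphism algebras of Hecke type: proofs}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{prym}]
Put $C=2\max(d_0,1/\varepsilon)$, with $d_0$ and $\varepsilon$ as in Proposition \ref{crucial}. Choose $T,U,V$ as in Lemma \ref{reduction}, and let $R$ be the image of $T$ in $\GL(V)$. We have to check that $\dim V\le Cg$.

Suppose first that $d(R)\le d_0$. The space $M(Y,W)$ is a nonzero vector space over $D_W$, so $\dim_\Q D_W\le 2g$. The module $V_\C$ is a direct sum of $\dim V/d(R)$ irreducible ones, so $\End_T(V)\cong D_W$ has at least that dimension. Hence
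$$\dim V\le d(R)\dim_\Q D_W\le 2d_0\,g.$$

Suppose now that $d(R)>d_0$. The $T$-module $W_1=U\otimes V$ is simple, because it induces $W$, and it is nontrivial, because $\dim V>1$. By Frobenius reciprocity,
$$2g=\dim M(Y,W)=\dim\Hom_T(W_1,H_1(Y,\Q)).$$
Let $x\in T$, and let $U_z\subset U_\C$ and $V_z\subset V_\C$ be its eigenspaces for the eigenvalue $z$. Viewing $\mu$ as a function on $T$, we have
$$\dim W_1^{x}=\sum_z\dim U_{1/z}\cdot\dim V_z\le\mu(x)\dim W_1.$$
Apply \eqref{CW} to the action of $T$ on $Y$, and Proposition \ref{crucial} to the images of the generators \eqref{gens} in $R$. We get
$$2g\ge\Bigl(2\gamma-2+\sum_i(1-\mu(x_i))\Bigr)\dim W_1\ge\varepsilon\dim V.$$
So $\dim V\le Cg$ in both cases. Finally, $V$ is simple and $D_V\cong D_W$, whence $n(D_W)\le Cg$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{finite} and \ref{arith}]
Apply Theorem \ref{prym} to each $W$ that occurs in \eqref{hecke}. This gives
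$$\sum_W m_W\,n(D_W)\le C\sum_W m_W\dim P(Y,W)=Cg,$$
which is Theorem \ref{finite}. In particular, each simple factor of $\HH(\pi)$ is a matrix algebra over some $D_V$ with $\dim V\le Cg$. Theorem \ref{arith} now follows from Lemma \ref{commutant}.
\end{proof}

\section{Proofs of the auxiliary results}\label{aux}

\begin{proof}[Proof of Lemma \ref{reduction}]
Triples $(T,U,V)$ that satisfy (i) and (ii) exist, for instance $(G,\Q,W)$. Choose one with $\dim V$ minimal, and let $R$ be the image of $T$ in $\GL(V)$. Since $\End_T(V)$ is a division algebra, $V$ is simple.

Suppose that the restriction of $V$ to a normal subgroup of $R$ is not isotypic. Let $V_1$ be an isotypic component and $T_1$ its stabilizer in $T$. By Clifford's theorem $V=\Ind_{T_1}^TV_1$. Each $T$-endomorphism of $V$ preserves $V_1$ and is induced by its restriction to $V_1$. So the natural map $\End_{T_1}(V_1)\to\End_T(V)$ is bijective. As $U\otimes V\cong\Ind_{T_1}^T(U\otimes V_1)$, the triple $(T_1,U,V_1)$ satisfies (i) and (ii), contrary to minimality. This proves condition (a) of Definition \ref{reduced}.

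Suppose that a symmetric character $\theta$ of a component $L_1\cong\An$ of $R$ occurs in $V_\C$. Since all irreducible representations of $\Sn$ are defined over $\Q$, the character $\theta$ is afforded by the restriction of an $\Sn$-module $\Sigma$. Let $L_1,\dots,L_t$ be the conjugates of $L_1$. We identify each of them with $L_1$ by means of an element of $R$. They generate a normal subgroup $N=L_1\times\dots\times L_t$.

By (a), the irreducible constituents of the $N$-module $V_\C$ are Galois conjugate. One of them restricts to a multiple of $\theta$ on $L_1$. Since $\theta$ is rational, all of them do. So $V_\C$ is $\theta$-isotypic on $L_1$ and, by conjugation, on every $L_j$. Therefore the $N$-module $V$ is a multiple of the absolutely simple module $U_1=\Sigma^{\otimes t}$. Note that $\dim U_1>1$, since $N$ acts faithfully on $V$.

The group $\Aut(N)=\Sn\wr\mathbf S_t$ acts on $U_1$. Composing with the conjugation map $R\to\Aut(N)$, we extend the action of $N$ on $U_1$ to $R$. Then $V_1=\Hom_N(U_1,V)$ is an $R$-module, and evaluation is an isomorphism of $R$-modules $U_1\otimes V_1\cong V$. It identifies $\End_\Q(V_1)$ with $\End_N(V)$. Taking $R$-invariants, we get $\End_T(V_1)\cong\End_T(V)$. So the triple $(T,U\otimes U_1,V_1)$ contradicts minimality. This proves (b).
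\end{proof}

\begin{proof}[Proof of Lemma \ref{commutant}]
Let $R$ be the image of the group in $\GL(V)$, and $\chi$ the character of an irreducible constituent of $V_\C$. The $\Q$-span of $R$ is a simple algebra with center $K$. Under a suitable embedding $K\subset\C$ its reduced trace, which maps onto $K$, restricts to $\chi$ on $R$. So $K$ is the $\Q$-linear span of the values of $\chi$. Therefore $K$ is abelian and lies in the sum of the subspaces $\Q(\zeta_m)\subset\Q(\zeta_{|R|})$, where $m$ runs through the orders of the eigenvalues of elements of $R$. For these $m$ we have $\varphi(m)\le n$, because $R$ consists of rational $n\times n$ matrices.

Let $\psi$ be a character of $\Gal(K/\Q)$, viewed as a character of the Galois group of $\Q(\zeta_{|R|})$. By the normal basis theorem $\psi$ occurs in $K\otimes\C$, hence in one of the Galois modules $\Q(\zeta_m)\otimes\C$. Then its conductor $\mathfrak f$ divides $m$, and $\varphi(\mathfrak f)\le n$.

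A prime $p>n+1$ does not divide $|R|$, since $\varphi(p)>n$. Hence $p$ is unramified in $\Q(\zeta_{|R|})$, and $\Q_p[R]$ is a product of matrix algebras over fields \cite[Sect. 41]{Reiner}. This gives the last assertion.
\end{proof}

The rest of this section is devoted to Proposition \ref{crucial}. We begin with a form of the classical averaging over commutators.

\begin{lem}\label{average}
Let $\chi$ be a nonzero character of a finite group $R$, and $\tau=\chi/\chi(1)$. For every $x\in R$ and every subgroup $N\subset R$,
$$|\tau(x)|^2\le\frac1{|N|}\sum_{y\in N}\tau([x,y]).$$
\end{lem}

\begin{proof}
Realize $\chi$ by unitary matrices, so that $\tau$ is the normalized trace. Let $a$ be the mean of the matrices $x^y$ over $y\in N$. Then $\tau(a)=\tau(x)$, and $|\tau(a)|^2\le\tau(a^*a)$ by the Cauchy--Schwarz inequality. Now $\tau(a^*a)$ is the mean over $y,z\in N$ of $\tau((x^y)^{-1}x^z)=\tau([x,zy^{-1}])$.
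\end{proof}

\subsection{Traces in a reduced group}
Let $R\subset\GL(V)$ be reduced, and put $\tau(x)=\tr(x)/\dim V\in\Q$. If $N$ is normal in $R$, then the irreducible constituents of the $N$-module $V_\C$ are Galois conjugate. They have the same kernel, so {\sl each of them is faithful}. In particular, abelian normal subgroups of $R$ are cyclic.

Choose a maximal abelian normal subgroup $A$ of $R$ and put $R_1=\Cent_R(A)$. Let $F$ be the Fitting subgroup of $R_1$, and $E$ the product of the components $L_1,\dots,L_t$ of $R$. Since $E$ centralizes $A$, these are also the components of $R_1$, and $EF$ is the generalized Fitting subgroup of $R_1$. It contains its centralizer in $R_1$ \cite[Sect. 31]{Asch}. The centers of $F$ and $EF$ are abelian normal subgroups of $R$ that contain $A$. Hence
\begin{equation}\label{centralizer}
Z(F)=\Cent_{R_1}(EF)=A.
\end{equation}

The group $F/A$ is abelian. Otherwise $F$ would have nilpotency class $c\ge3$. The $(c-1)$st term $F'$ of its lower central series would then be abelian, as $2(c-1)>c$, and not central. So $AF'$ would contradict the maximality of $A$.

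Let $\theta$ be an irreducible character of $F$ occurring in $V_\C$, and $y\in F\setminus A$. Then $y$ is conjugate in $F$ to $ya$ for some $a\ne 1$ in $A$. Since $\theta$ is faithful, $a$ acts by a scalar different from $1$, and so $\theta(y)=0$. Consequently
\begin{equation}\label{vanish}
\tau=0\ \text{ on }\ F\setminus A,\qquad \theta(1)^2=|F:A|.
\end{equation}
A nontrivial subgroup $A'$ of the cyclic group $A$ is normal in $R$, so $V^{A'}=0$. Thus
\begin{equation}\label{sumzero}
\sum_{a\in A'}\tau(a)=0.
\end{equation}

Put $S_j=L_j/Z(L_j)$, so that $E/Z(E)=S_1\times\dots\times S_t$. An irreducible character of $E$ occurring in $V_\C$ is a product of irreducible characters of the $L_j$. These are faithful and not symmetric. So if $z\in E$ has coordinates $s_j\in S_j$, then
\begin{equation}\label{product}
|\tau(z)|\le\prod_{j=1}^t\omega_{L_j}(s_j).
\end{equation}

\begin{lem}\label{traces}
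Let $R$ be reduced and $x\in R$.
\begin{itemize}
\item[(i)] If $x\notin R_1$ then $\tau(x)=0$.
\item[(ii)] If $x\in R_1$ then $\tau(x)^2\le |F:\Cent_F(x)|^{-1}$.
\item[(iii)] If $x$ fails to centralize $u$ of the components, then $\tau(x)^2\le\left(\frac{1+\kappa}2\right)^{u/3}$.
\item[(iv)] Let $L$ be a component and $S=L/Z(L)$. Put $\iota_L(x)=|S:\Cent_S(x)|$ if $x$ normalizes $L$, and $\iota_L(x)=|S|$ otherwise. If $\alpha>0$ and $|S|$ is sufficiently large in terms of $\alpha$, then $\tau(x)^2\le\alpha+|S|^\alpha/\iota_L(x)$.
\item[(v)] There is an absolute constant $\kappa_1<1$ such that $|\tau(x)|\le\kappa_1$ whenever $x\ne\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $y\mapsto[x,y]$ is a nontrivial endomorphism of $A$. Apply Lemma \ref{average} with $N=A$, and \eqref{sumzero}.

(ii) Apply Lemma \ref{average} with $N=F$. By \eqref{vanish}, only the subgroup $F_x=\{y\in F\mid [x,y]\in A\}$ contributes to the sum. The map $y\mapsto[x,y]$ is a homomorphism $F_x\to A$ with kernel $\Cent_F(x)$. If it is nontrivial, the sum vanishes by \eqref{sumzero}. Otherwise the sum equals $|\Cent_F(x)|$.

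(iii) The element $x$ permutes the $u$ components in question. Select all those that it normalizes. From each orbit of length $l\ge2$ select $\lfloor l/2\rfloor$ components, no two of them consecutive. We have selected at least $u/3$ components; let $N$ be their product.

Let $y$ be uniformly distributed in $N$. Its coordinates $y_j\in S_j$ at the selected components are independent and uniformly distributed. For a selected $j$, the $j$th coordinate of $[x,y]=(y^{-1})^xy$ is $(y_j^{-1})^xy_j$ if $x$ normalizes $L_j$, and is $y_j$ otherwise. In the first case $x$ acts nontrivially on $S_j$, because an automorphism of a perfect group that is trivial modulo the center is trivial. So these coordinates of $[x,y]$ are independent, and each differs from $1$ with probability at least $1/2$. Now use Lemma \ref{average}, \eqref{product} and Proposition \ref{ratio}(i).

(iv) If $y$ is uniformly distributed in $L$, then the $S$-coordinate of $[x,y]$ is uniformly distributed on a set of $\iota_L(x)$ elements. Use Lemma \ref{average} with $N=L$, \eqref{product} and Proposition \ref{ratio}(ii).

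(v) If $x\notin A$ then, by \eqref{centralizer}, either $x\notin R_1$, or $x$ acts nontrivially on $F$ or on a component. These cases are covered by (i)--(iii). If $x\in A$ has order $m$, then $\langle x\rangle$ is normal in $R$, so all eigenvalues of $x$ are primitive $m$th roots of unity. For $m\le2$ this means that $x=\pm1$. For $m\ge3$ it gives $|\tau(x)|\le1/\varphi(m)\le1/2$.
\end{proof}

\begin{lem}\label{generation}
Let $\eta>0$ and let $k,m$ be positive integers. Suppose that a reduced group $R$ has a subgroup $R_0$ of index at most $m$, generated by elements $y_1,\dots,y_k$ with $|\tau(y_i)|\ge\eta$. Then $d(R)$ is bounded in terms of $\eta,k,m$.
\end{lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $\eta,k,m$. The degree of an irreducible character is at most the index of any abelian subgroup. So it is enough to bound $|R:A|$.

By Lemma \ref{traces}(i) we have $R_0\subset R_1$, whence $|R:R_1|\le m$.

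By Lemma \ref{traces}(ii), the index of $\Cent_F(R_0)$ in $F$ is at most $\eta^{-2k}$. So $\Cent_F(R_0)\cap R_0$ is an abelian subgroup of $F$ of index at most $m\eta^{-2k}$. By \eqref{vanish}, the index $|F:A|$ is bounded.

Let $L$ be a component and $S=L/Z(L)$. Apply Lemma \ref{traces}(iv) with $\alpha=\min(\eta^2/2,\,1/(4k))$. If $|S|$ is large enough, we get
$$\iota_L(y_i)\le2\eta^{-2}|S|^{1/(4k)}\le|S|^{1/(2k)}\qquad(1\le i\le k).$$
Then $R_0$ normalizes $L$, and $\Cent_S(R_0)$ has index at most $|S|^{1/2}$ in $S$, so it is nontrivial. On the other hand, the image of $R_0\cap L$ in $S$ has index at most $m$, so it is all of $S$ as soon as $|S|>m!$. Then $\Cent_S(R_0)\subset Z(S)=1$, a contradiction. Hence the components of $R$ have bounded order.

By Lemma \ref{traces}(iii), $R_0$ centralizes all but a bounded number of the components. Let $E'$ be the product of those that it centralizes. Then $R_0\cap E'\subset Z(E')$, so $|E':Z(E')|\le m$. Hence the number of components is bounded, and so is $|E|$.

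By \eqref{centralizer}, $R_1/A$ embeds in $\Aut(E)\times\Aut_A(F)$, where $\Aut_A(F)$ is the group of automorphisms of $F$ that fix $A$ pointwise. The kernel of $\Aut_A(F)\to\Aut(F/A)$ is $\Hom(F/A,A)$. It has at most $|F:A|$ elements, because $A$ is cyclic. So $|R_1:A|$ is bounded.
\end{proof}

\subsection{Generating systems}

\begin{proof}[Proof of Proposition \ref{crucial}]
Put $\delta=(1-\kappa_1)/2$. Clearly $|\tau(x)|\ge2\mu(x)-1$. So Lemma \ref{traces}(v) gives
\begin{equation}\label{gap}
1-\mu(x)\ge\delta\qquad\text{for }x\ne\pm1.
\end{equation}
Let $\bar R=R/(R\cap\{\pm1\})$. The functions $|\tau|$ and $\mu$ are well defined on $\bar R$. We will use the following remark.

\smallskip
\noindent$(*)$ {\sl If $\bar R$ has an abelian subgroup of index at most $6$ that is generated by two elements, then $d(R)\le12$.}
\smallskip

Indeed, let $a,b\in R$ be preimages of the two generators. Then $[a,b]=\pm1$. So $a$, $b^2$ and $R\cap\{\pm1\}$ generate an abelian subgroup of index at most $12$ in $R$.

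If $\gamma\ge2$, the quantity to be estimated is at least $2$. If $\gamma=1$ and some $x_i\ne\pm1$, it is at least $\delta$. If $\gamma=1$ and all $x_i=\pm1$, then $\bar R$ is generated by two commuting elements, and $d(R)\le12$ by $(*)$.

It remains to treat $\gamma=0$. Suppose that the assertion fails in this case. Then there are reduced groups $R^{(\nu)}$, $\nu\ge1$, with generators $x_i^{(\nu)}$ whose product is $1$, such that
\begin{equation}\label{contrary}
d(R^{(\nu)})\to\infty,\qquad\sum_i\bigl(1-\mu(x_i^{(\nu)})\bigr)<2+\frac1\nu.
\end{equation}
Discard the generators equal to $\pm1$; they contribute nothing to the sum. By \eqref{gap}, at most $3/\delta$ generators are left. Passing to a subsequence, we may assume that their number $r$ does not depend on $\nu$. Let
$$\Gamma=\langle\xi_1,\dots,\xi_r\mid\xi_1\cdots\xi_r=1\rangle,$$
and let $\rho_\nu:\Gamma\to\bar R^{(\nu)}$ be the surjection that sends $\xi_i$ to the class of $x_i^{(\nu)}$. Since $\Gamma$ is countable, we may assume that the limit
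$$\lambda(w)=\lim_{\nu\to\infty}|\tau(\rho_\nu(w))|$$
exists for every $w\in\Gamma$. By Lemma \ref{traces}(v), if $\lambda(w)=1$ then $\rho_\nu(w)=1$ for all large $\nu$.

Let $\Gamma_0$ be the subgroup generated by all $w$ with $\lambda(w)>0$. It is normal, because $\lambda$ is a class function. We claim that {\sl $\Gamma/\Gamma_0$ is infinite}. Otherwise $\Gamma_0$ is finitely generated, and hence is generated by finitely many elements $w_j$ with $\lambda(w_j)>0$. The preimage of $\rho_\nu(\Gamma_0)$ in $R^{(\nu)}$ has index at most $|\Gamma:\Gamma_0|$. It is generated by preimages of the $\rho_\nu(w_j)$ and possibly $-1$. Lemma \ref{generation} then bounds $d(R^{(\nu)})$ for all large $\nu$, contrary to \eqref{contrary}.

Let $e_i\in\{1,2,\dots,\infty\}$ be the order of $\xi_i$ in $\Gamma/\Gamma_0$. Let $\Pi$ be the quotient of $\Gamma$ by the relations $\xi_i^{e_i}=1$ for the finite $e_i$. It maps onto $\Gamma/\Gamma_0$, so it is infinite. A polygonal group with $\sum_i(1-1/e_i)<2$ is finite: it is cyclic or a spherical triangle group. Therefore
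\begin{equation}\label{nonspherical}
\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)\ge2.
\end{equation}

Fix $i$ and write $e=e_i$. Let $z_\nu$ be an eigenvalue of $x_i^{(\nu)}$ of the largest multiplicity. Let $\sigma_\nu$ be the probability measure on the unit circle that gives the distribution of the eigenvalues of $z_\nu^{-1}x_i^{(\nu)}$. Passing to a subsequence, we may assume that $\sigma_\nu$ converges weakly to a probability measure $\sigma$. As the set $\{1\}$ is closed,
$$\limsup_\nu\mu(x_i^{(\nu)})=\limsup_\nu\sigma_\nu(\{1\})\le\sigma(\{1\}).$$
For $j\in\Z$ we have $\left|\int z^j\,d\sigma\right|=\lambda(\xi_i^j)$, and this vanishes unless $\xi_i^j\in\Gamma_0$. If $e=\infty$, then $\sigma$ is the Haar measure and $\sigma(\{1\})=0$. If $e$ is finite, then $\sigma$ is invariant under multiplication by $e$th roots of unity. The set of these roots then has mass $e\,\sigma(\{1\})$, and so
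$$\lambda(\xi_i^e)=\Bigl|\int z^e\,d\sigma\Bigr|\ge2e\,\sigma(\{1\})-1,$$
that is,
$$\sigma(\{1\})\le\frac1e-\frac{1-\lambda(\xi_i^e)}{2e}.$$

We do this for each $i$ and let $\nu\to\infty$ in \eqref{contrary}. The result is
$$\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)+\sum_{e_i<\infty}\frac{1-\lambda(\xi_i^{e_i})}{2e_i}\le2.$$
By \eqref{nonspherical}, the first sum equals $2$, and $\lambda(\xi_i^{e_i})=1$ for all finite $e_i$. The latter means that $\bar R^{(\nu)}$ is a quotient of $\Pi$ for all large $\nu$. The former means that the $e_i$ different from $1$ form, up to order, one of the lists
$$(\infty,\infty),\ (2,2,\infty),\ (2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6).$$
In each case $\Pi$ contains $\Z$ or $\Z^2$ as a subgroup of index at most $6$. By $(*)$ we get $d(R^{(\nu)})\le12$ for all large $\nu$, which contradicts \eqref{contrary}.
\end{proof}

\section{Character ratios of quasisimple groups}\label{ratios}

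Only Proposition \ref{ratio} is left to prove. We first list the published results on which it depends.

\begin{rem}\label{lie}
Let $L$ be quasisimple, with $S=L/Z(L)$ of Lie type, of rank $r$ over $\F_q$. There are absolute constants $c_0,c_1,c_2>0$ for which the following holds.
\begin{itemize}
\item[(i)] By the order formulas, $q^{c_1r^2}\le|S|\le|L|\le q^{c_2r^2}$.
\item[(ii)] Every nontrivial irreducible character of $L$ has degree at least $q^{c_1r}$ \cite{LS}.
\item[(iii)] $S$ has at most $q^{c_2r}$ conjugacy classes \cite[Cor. 1.2]{FG}.
\item[(iv)] For every irreducible character $\theta$ of $L$ and every $y\in L$ with conjugacy class $y^L$,
$$|\theta(y)|\le\theta(1)^{1-c_0\log|y^L|/\log|L|}$$
\cite[Th. A]{LT}.
\end{itemize}
\end{rem}

\begin{rem}\label{alt}
Let $n\ge8$. Write $\supp(s)$ for the number of points moved by $s\in\Sn$, and $\chi^\lambda$ for the character of $\Sn$ attached to a partition $\lambda$ with conjugate $\lambda'$.
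\begin{itemize}
\item[(i)] There are absolute constants $b>0$ and $0<c<1$ such that
$$|\chi^\lambda(s)|\le\chi^\lambda(1)\cdot\max\bigl(c,\ \lambda_1/n,\ \lambda_1'/n\bigr)^{b\supp(s)}$$
for all $\lambda$ and $s$ \cite[Th. 1]{Roichman}.
\item[(ii)] An irreducible character $\theta$ of $\An$ that does not extend to $\Sn$ is a constituent of some $\chi^\lambda$ with $\lambda=\lambda'$. Let $h_1>\dots>h_k$ be the diagonal hook lengths of $\lambda$, which are odd. If $s$ has cycle type $(h_1,\dots,h_k)$, then $\chi^\lambda(s)=\pm1$ and $2\theta(s)=\pm1\pm\sqrt{\pm h_1\cdots h_k}$. For all other $s\in\An$ we have $2\theta(s)=\chi^\lambda(s)$ \cite[Sect. 2.5]{JK}.
\item[(iii)] By Schur's description of the conjugacy classes of the double cover of $\An$, the two preimages of an involution of $\An$ are conjugate \cite[Th. 3.9]{HH}. So the faithful irreducible characters of the double cover vanish on them.
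\end{itemize}
\end{rem}

\begin{proof}[Proof of Proposition \ref{ratio}]
A faithful representation sends noncentral elements to nonscalar matrices. So $\omega_L(s)<1$ for each individual $L$ and each $s\ne1$. We may therefore assume that $|S|$ is large, and also that $\alpha<1$. By the classification of finite simple groups, there are three cases.

\smallskip
{\sl Case 1: $S$ is of Lie type.} Let $s\ne1$ have a preimage $y\in L$. The permutation representation on the class $s^S$ has a nontrivial constituent. So $|y^L|\ge|s^S|\ge q^{c_1r}$ by Remark \ref{lie}(ii). For a nontrivial $\theta$ we have $\log\theta(1)/\log|L|\ge c_1/(c_2r)$. Putting $c_3=c_0c_1/c_2$, we obtain from Remark \ref{lie}(iv) that
$$\omega_L(s)\le|s^S|^{-c_3/r}\le q^{-c_1c_3}\le2^{-c_1c_3}.$$
This proves (i). If $q^{-c_1c_3}\le\alpha$, then only $s=1$ can satisfy $\omega_L(s)>\alpha$. Otherwise $q$ is bounded in terms of $\alpha$, so $r$ is large. Each $s$ with $\omega_L(s)>\alpha$ has $|s^S|<\alpha^{-r/c_3}$. By Remark \ref{lie}(iii), the number of such $s$ is at most
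$$q^{c_2r}\alpha^{-r/c_3}\le q^{\alpha c_1r^2}\le|S|^\alpha$$
once $r$ is large enough. This proves (ii).

\smallskip
In the remaining two cases $S=\An$ with $n$ large. At most $n^{2m}$ permutations have $\supp(s)\le m$. So for (ii) it suffices to show that, for large $n$, the inequality $\omega_L(s)>\alpha$ bounds $\supp(s)$ in terms of $\alpha$.

\smallskip
{\sl Case 2: $L=\An$.} Let $\theta$ and $\lambda$ be as in Remark \ref{alt}(ii). Then $\lambda_1=\lambda_1'\le(n+1)/2$. By Remark \ref{alt}(i), there is an absolute constant $\beta<1$ such that $|\chi^\lambda(s)|\le\beta^{\supp(s)}\chi^\lambda(1)$ for all $s$. So
$$|\theta(s)|/\theta(1)\le\beta^{\supp(s)}$$
unless $s$ has cycle type $(h_1,\dots,h_k)$. An element of that type has $\supp(s)\ge n-1$ and $|\chi^\lambda(s)|=1$, whence $1/\chi^\lambda(1)\le\beta^{n-1}$. Since $k\le\sqrt n$, it satisfies
$$|\theta(s)|/\theta(1)\le\bigl(1+n^{\sqrt n/2}\bigr)\beta^{n-1},$$
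which tends to $0$ as $n\to\infty$. Both assertions follow.

\smallskip
{\sl Case 3: $L$ is the double cover of $\An$.} Let $N$ be a subgroup of $\An$. Lemma \ref{average}, applied to the preimage of $N$ in $L$, gives
\begin{equation}\label{spin}
\omega_L(s)^2\le\frac1{|N|}\sum_{y\in N}\omega_L([s,y]).
\end{equation}
By Remark \ref{alt}(iii), $\omega_L$ vanishes on involutions.

Suppose that $m=\supp(s)\ge12$. Taking alternate points in the cycles of $s$, we find a set $\Omega$ of at least $m/3$ points with $s(\Omega)\cap\Omega=\emptyset$. Choose $\lfloor m/6\rfloor$ disjoint transpositions in $\Omega$, and let $N$ consist of the products of an even number of them. If $1\ne y\in N$, then $[s,y]=(y^{-1})^sy$ is a product of two involutions with disjoint supports, hence an involution. So \eqref{spin} gives
$$\omega_L(s)^2\le 1/|N|=2^{1-\lfloor m/6\rfloor}\le1/2.$$
This proves (ii), and it proves (i) when $m\ge12$.

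Finally, suppose that $0<m<12$. The commutator of $(1\,2\,3)$ with $y=(1\,2)(3\,4)$ is an involution. So \eqref{spin} with $N=\langle y\rangle$ shows that $\omega_L\le2^{-1/2}$ on $3$-cycles. Since $n$ is large, we may number the points so that $s$ moves $1$ and fixes $2,3,4$. Then $[s,y]$ is a $3$-cycle, and \eqref{spin} with the same $N$ gives
$$\omega_L(s)^2\le\frac{1+2^{-1/2}}2<1.$$
This completes the proof of (i).
\end{proof}

\end{document}
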